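\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\bE}{\mathbb E}
\newcommand{\bS}{\mathbb S}
\newcommand{\bV}{\mathbb V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\Dind}{\Delta_{\mathrm{ind}}}

\begin{document}

\title{A finite-dimensional approach to master equations\\ with individual noise on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
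\maketitle

\begin{abstract}
We give short proofs of the three main theorems of Gangbo, Munoz, Wu and Zhang
\cite{GMWZ} on mean field games with individual noise on a finite weighted graph:
the lower bound for the continuity equation, the well-posedness of the extended
mean field game system and its master equation, and the regularity of the value
function of the associated control problem. The lower bound follows from a
pointwise inequality on each edge. The other two theorems follow from the study
of one finite-dimensional map, which sends the terminal density of a
characteristic to its initial density. This map is onto by Brouwer's
no-retraction theorem, and it is a diffeomorphism under Lasry--Lions
monotonicity. No hypothesis is added, and the value function of the control
problem turns out to be $C^\infty$ on the open simplex.
\end{abstract}

\section{Introduction}\label{sec:intro}

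This paper simplifies the classical theory of mean field games (MFG) with
individual noise on a finite weighted graph $\G=(\bV,\bE,\omega)$, which was
established by Gangbo, Munoz, Wu and Zhang \cite{GMWZ}. The coefficients of these
games may be singular on the boundary of the probability simplex $\cP(\G)$, so
the equations are posed in its relative interior $\cP_0(\G)$, with no boundary
condition. We reprove Theorems 1.1--1.3 of \cite{GMWZ} using only the basic
theory of ordinary differential equations, the inverse function theorem, the
no-retraction theorem and Legendre duality. The results come first, and the
notation is explained in Sections~\ref{sec:notation} and~\ref{sec:action}.

The model behind the hypotheses is the Hamiltonian
$\frac14\sum_{(i,j)\in\bE}\theta(\mu^i,\mu^j)(p^{ij})^2$, where $\theta$ is the
logarithmic mean used in discrete optimal transport \cite{CHLZ,Maas}. Master
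equations with such mobilities were derived in \cite{GLL}. For finite-state games
formulated through Markov chains, existence goes back to \cite{GMS,Gueant}, where
it is obtained from a fixed point in a space of paths. The same is true of the
existence proof in \cite{GMWZ}. More recently, Cui and Dang \cite{CD1,CD2} have
analyzed numerical schemes for the equations considered here. They quote or adapt
the well-posedness theory of \cite{GMWZ}, and \cite{CD1} contains a time-discrete
counterpart of the lower bound on the density.

The first theorem keeps the density away from the boundary.

\begin{theorem}[Interiority]\label{thm:interiority}
Suppose that $h:(0,\infty)\to[0,\infty)$ is bounded and tends to $0$ at infinity,
and that $A\in C^1([0,T]\times(0,1)^n;\bS(n))$ satisfies
\begin{equation}\label{eq:A}
|A^{ij}|\le(\mu^i+\mu^j)\,h(\mu^j/\mu^i),\qquad (i,j)\in\bE,
\end{equation}
at every point $(s,\mu)$. For each $\mu\in\cP_0(\G)$, the problem
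\begin{equation}\label{eq:continuity}
\dot\rho=\nabla_\G\cdot A(s,\rho)+\Delta_\G\rho,\qquad\rho(0)=\mu,
\end{equation}
has exactly one solution $\rho\in C^1([0,T];(0,1)^n)$, and
\begin{equation}\label{eq:lower}
\rho^i(s)\ge\mu^ie^{-rs},\qquad i\in\bV,\ s\in[0,T],
\end{equation}
where $r>0$ is determined by $n$, $\omega_{\min}$, $\omega_{\max}$ and $h$.
\end{theorem}

For $\mu\in\cP_\epsilon(\G)$, this gives the bound
$\min_i\rho^i(s)\ge c\,\epsilon e^{-rs}$ of \cite[Theorem 1.1]{GMWZ} with $c=1$.

The second theorem concerns the extended MFG system
\begin{equation}\label{eq:mfg}
\begin{cases}
\dot\phi=H(\rho,\nabla_\G\phi)-\Delta_\G\phi&\text{on }(t,T),\\
\dot\rho=\nabla_\G\cdot B(\rho,\nabla_\G\phi)+\Delta_\G\rho&\text{on }(t,T),\\
\phi(T)=g(\rho(T)),\quad\rho(t)=\mu,
\end{cases}
\end{equation}
and the master equation on $[0,T]\times\cP_0(\G)$,
\begin{equation}\label{eq:master}
\begin{cases}
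\partial_tu^i-\big(\nabla_\cW u^i,B(\mu,\nabla_\G u)\big)+\Dind u^i
-H^i(\mu,\nabla_\G u)+(\Delta_\G u)^i=0,\\
u(T,\cdot)=g.
\end{cases}
\end{equation}
The monotonicity conditions that it mentions are written out in
Section~\ref{sec:mfg}.

\begin{theorem}[The MFG system and the master equation]\label{thm:mfg}
Let $H:(0,1)^n\times\bS(n)\to\R^n$, $B:(0,1)^n\times\bS(n)\to\bS(n)$ and
$g:[0,1]^n\to\R^n$ be of class $C^1$. Suppose that, for a constant $C_1>0$ and
all $\mu,p,i$,
\begin{gather}
(B(\mu,p),p)\ge(H(\mu,p),\mu)-C_1,\qquad H^i(\mu,p)\ge-C_1,\qquad
|g^i(\mu)|\le C_1,\label{eq:bounds}\\
|B^{ij}(\mu,p)|\le(\mu^i+\mu^j)\,a(\mu^j/\mu^i,p),\qquad(i,j)\in\bE.
\label{eq:flux}
\end{gather}
Here $a:(0,\infty)\times\bS(n)\to[0,\infty)$ is locally bounded, and
$a(x,p)\to0$ as $x\to0^+$ and as $x\to\infty$, locally uniformly in $p$.
\begin{enumerate}
\item[(i)] For each $(t,\mu)\in[0,T)\times\cP_0(\G)$, system \eqref{eq:mfg} has a
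solution $(\phi^{t,\mu},\rho^{t,\mu})\in C^2([t,T];\R^n\times\cP_0(\G))$.
\item[(ii)] Under \eqref{eq:M1} and \eqref{eq:M2}, it has no other classical
solution.
\item[(iii)] Under \eqref{eq:M1}--\eqref{eq:M3}, set $u(t,\mu):=\phi^{t,\mu}(t)$
for $t<T$ and $u(T,\cdot):=g$. Then $u\in C^1([0,T]\times\cP_0(\G);\R^n)$, and
$u$ is the only solution of \eqref{eq:master} in this class.
\end{enumerate}
\end{theorem}

The third theorem concerns the value function $\cU$ of the control problem
\eqref{eq:value} and its Hamilton--Jacobi--Bellman (HJB) equation. We write $\cH$
for the Legendre transform of the Lagrangian $\cL$ in the second variable.

\begin{theorem}[Smooth solutions of the HJB equation]\label{thm:hjb}
Let $(\cL,\cF,\cU_T)$ satisfy the assumptions of Section~\ref{sec:assumptions},
and set
\begin{equation}\label{eq:potential}
H(\mu,p):=D_\mu\cH(\mu,-p)+D_\mu\cF(\mu),\quad B(\mu,p):=-D_p\cH(\mu,-p),\quad
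g:=D_\mu\cU_T.
\end{equation}
\begin{enumerate}
\item[(i)] For each $(t,\mu)\in[0,T)\times\cP_0(\G)$, system \eqref{eq:mfg} has
exactly one classical solution $(\phi,\rho)$, and it is of class $C^\infty$. The
only minimizer in \eqref{eq:value} is $(\rho,m)$, where
$m:=D_p\cH(\rho,-\nabla_\G\phi)-\nabla_\G\rho$. Furthermore,
$\nabla_\cW\cU(s,\rho(s))=\nabla_\G\phi(s)$ for $s\in[t,T]$.
\item[(ii)] The function $\cU$ is $C^\infty$ on $[0,T]\times\cP_0(\G)$, where it
satisfies
\begin{equation}\label{eq:hjb}
-\partial_t\cU+\cH(\cdot,-\nabla_\cW\cU)-\Dind\cU+\cF=0,\qquad
\cU(T,\cdot)=\cU_T.
\end{equation}
\end{enumerate}
\end{theorem}

The regularity stated in \cite[Theorem 1.3]{GMWZ} is $C^2$. That paper also
applies the master equation to Nash equilibria for Markov chains, an application
that we do not revisit.

Section~\ref{sec:interiority} proves Theorem~\ref{thm:interiority}. On each edge,
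the mass that the Laplacian brings into a vertex compensates the flux out of it,
up to a multiple of the mass at that vertex. Hence $\dot\rho^i\ge-r\rho^i$. This
inequality, of the kind commonly used for positivity in reaction kinetics,
replaces the propagation of smallness, the waiting-time estimate and the
iteration in \cite[Section 2]{GMWZ}.

Section~\ref{sec:mfg} proves Theorem~\ref{thm:mfg} by shooting backward from the
terminal density. A backward trajectory might leave the domain, so we multiply
the whole vector field by a scalar cutoff. The shooting map then fixes the
boundary of the simplex and is therefore onto. Since the system is autonomous,
the cutoff only changes the speed of a trajectory. The a priori bound for
\eqref{eq:mfg} thus applies unchanged, and it shows that the cutoff was never
active. Under monotonicity the shooting map has a $C^1$ inverse, and the master
equation is the chain rule. This replaces the homotopic family of systems,
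Schaefer's theorem, the solvability theory for the linearized boundary value
problem, and the implicit function theorem in Banach spaces used in
\cite[Section 3]{GMWZ}.

Section~\ref{sec:hjb} proves Theorem~\ref{thm:hjb}. One convexity inequality
identifies both the minimizer and the gradient of $\cU$, and smoothness is
inherited from the shooting map. The direct method and the semiconcavity and
time-regularity estimates of \cite[Section 4]{GMWZ} are not needed.

Several ingredients are borrowed, although we prove all of them. The bound on
$\phi$ in Proposition~\ref{prop:apriori} is a shortened form of
\cite[Lemmas 3.1, 3.2 and Proposition 3.3]{GMWZ}. The uniqueness argument for
\eqref{eq:master} is that of \cite{GMWZ}, and
Proposition~\ref{prop:verification} is the computation of
\cite[Proposition 4.4]{GMWZ} with the initial point left free. The monotonicity
computation is due to Lasry and Lions \cite{LL}. The view of the MFG system as
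the characteristics of the master equation is due to Lions (see \cite{CDLL}), and
characteristic flows are inverted to solve continuous-state master equations in
\cite{GS,GM}. Finally, slowing down a vector field to make it complete is a
standard device. Our contribution is the pointwise proof of \eqref{eq:lower} and
the reduction of everything else to the shooting map, in particular the existence
argument of Proposition~\ref{prop:existence}.

\subsection{Notation and preliminaries}\label{sec:notation}

The graph is simple and connected, with vertices $\bV=\{1,\dots,n\}$, $n\ge2$.
The set $\bE$ contains both orientations of each edge. The weights
$\omega_{ij}=\omega_{ji}$ are positive on $\bE$ and zero elsewhere, and
$\omega_{\min},\omega_{\max}$ are their extreme values on $\bE$. We write $N(i)$
for the set of neighbors of $i$. The simplex of probability vectors is $\cP(\G)$,
and $\cP_\epsilon(\G):=\{\mu\in\cP(\G):\min_i\mu^i>\epsilon\}$ for
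$\epsilon\ge0$. We regard $\cP_0(\G)$ as an open subset of the hyperplane
$\{(\mu,\one)=1\}$, where $\one=(1,\dots,1)$. Its tangent space is
$\R^n_0:=\one^\perp$.

We denote by $\bS(n)$ the skew-symmetric $n\times n$ matrices, with the inner
product $(m,p):=\frac12\sum_{(i,j)\in\bE}m^{ij}p^{ij}$. Entries outside $\bE$ are
invisible to this product and to the graph operators, and we take them to be
zero. Gradients on $\bS(n)$ refer to this product. For $\phi\in\R^n$ and
$m\in\bS(n)$,
\[
(\nabla_\G\phi)^{ij}:=\sqrt{\omega_{ij}}\,(\phi^i-\phi^j),\qquad
(\nabla_\G\cdot m)^i:=\sum_{j\in N(i)}\sqrt{\omega_{ij}}\,m^{ji},
\]
and $\Delta_\G:=\nabla_\G\cdot\nabla_\G$, so that
$(\Delta_\G\phi)^i=\sum_j\omega_{ij}(\phi^j-\phi^i)$. We have
\begin{equation}\label{eq:ibp}
(\nabla_\G\cdot m,\phi)=-(m,\nabla_\G\phi).
\end{equation}
Thus $\Delta_\G$ is symmetric and every divergence lies in $\R^n_0$. In
particular, \eqref{eq:continuity} and \eqref{eq:mfg} conserve the mass
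$(\rho,\one)$. The matrix $e^{s\Delta_\G}$ has nonnegative entries for $s\ge0$,
because the off-diagonal entries of $\Delta_\G$ are nonnegative.

We use two standard results. First, a $C^k$ vector field on an open set, with
$1\le k\le\infty$, has a unique maximal flow. This flow has an open domain, is of
class $C^k$, and its derivative in the initial point solves the linearized
equation. A solution that stays in a compact set can be continued
\cite[Chapters II and V]{Hartman}. Second, a closed ball admits no continuous
retraction onto its boundary \cite[\S3]{Deimling}. Consequently,
\begin{equation}\label{eq:brouwer}
\text{a continuous map $\cP(\G)\to\cP(\G)$ fixing each boundary point is onto.}
\end{equation}
Indeed, radial projection from an omitted point would produce a retraction.

\subsection{The action and the individual noise operator}\label{sec:action}

For a differentiable function $\cV$ on $\cP_0(\G)$, let $\delta_\mu\cV\in\R^n_0$
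be its gradient, and set
\[
\nabla_\cW\cV:=\nabla_\G\delta_\mu\cV,\qquad
\Dind\cV(\mu):=-(\nabla_\cW\cV(\mu),\nabla_\G\mu).
\]
By \eqref{eq:ibp}, for every $w\in\bS(n)$,
\begin{equation}\label{eq:chain}
(\delta_\mu\cV,\nabla_\G\cdot w+\Delta_\G\mu)=-(\nabla_\cW\cV,w)+\Dind\cV.
\end{equation}

Fix $p_0>1$. The class $\cC_t^T(\mu,\cdot)$ consists of the pairs
$\rho\in C([t,T];\cP(\G))$, $m\in L^{p_0}((t,T);\bS(n))$ such that $\rho(t)=\mu$
and $\dot\rho+\nabla_\G\cdot m=0$ in the sense of distributions. Such a curve
$\rho$ is absolutely continuous. Given
$\cL:[0,\infty)^n\times\bS(n)\to\R\cup\{+\infty\}$ and
$\cF,\cU_T:[0,1]^n\to\R$, define
\begin{gather}
\cA_t^T(\rho,m):=\int_t^T\big(\cL(\rho,m+\nabla_\G\rho)-\cF(\rho)\big)\,ds,
\notag\\
\cU(t,\mu):=\inf\big\{\cA_t^T(\rho,m)+\cU_T(\rho(T)):
(\rho,m)\in\cC_t^T(\mu,\cdot)\big\}.\label{eq:value}
\end{gather}

\section{Interiority for the continuity equation}\label{sec:interiority}

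The estimate reduces to an inequality in which time plays no role.

\begin{lemma}[The Laplacian absorbs the flux]\label{lem:absorb}
Let $h$ be as in Theorem~\ref{thm:interiority}. There is
$r=r(n,\omega_{\min},\omega_{\max},h)>0$ such that, whenever $\mu\in(0,1)^n$ and
$A\in\bS(n)$ satisfy \eqref{eq:A},
\[
(\nabla_\G\cdot A+\Delta_\G\mu)^i\ge-r\mu^i,\qquad i\in\bV.
\]
\end{lemma}

\begin{proof}
Choose $x_0\ge1$ such that $h\le\frac12\sqrt{\omega_{\min}}$ on $[x_0,\infty)$,
and let $\kappa:=(1+x_0)\sup h$. Then
$(1+x)h(x)\le\sqrt{\omega_{\min}}\,x+\kappa$ for all $x>0$. Taking
$x=\mu^j/\mu^i$ in this inequality gives
$|A^{ij}|\le\sqrt{\omega_{ij}}\,\mu^j+\kappa\mu^i$ on $\bE$. Therefore
\[
(\nabla_\G\cdot A+\Delta_\G\mu)^i
=\sum_{j\in N(i)}\big(\omega_{ij}(\mu^j-\mu^i)-\sqrt{\omega_{ij}}\,A^{ij}\big)
\ge-\sum_{j\in N(i)}\big(\omega_{ij}+\kappa\sqrt{\omega_{ij}}\big)\mu^i,
\]
and we may take $r:=n(\omega_{\max}+\kappa\sqrt{\omega_{\max}})$.
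\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interiority}]
Problem \eqref{eq:continuity} has a unique maximal solution in $(0,1)^n$, and its
mass is $1$. By Lemma~\ref{lem:absorb}, each $e^{rs}\rho^i(s)$ is nondecreasing,
which gives \eqref{eq:lower} as long as the solution exists. The solution thus
stays in a compact subset of $\cP_0(\G)\subset(0,1)^n$, so it exists on all of
$[0,T]$.
\end{proof}

\section{The MFG system and its master equation}\label{sec:mfg}

In this section $H$, $B$ and $g$ are as in Theorem~\ref{thm:mfg}. The
Lasry--Lions monotonicity conditions are
\begin{gather}
\big(H(\mu_1,p_1)-H(\mu_2,p_2),\mu_1-\mu_2\big)
<\big(B(\mu_1,p_1)-B(\mu_2,p_2),p_1-p_2\big),\label{eq:M1}\\
\big(g(\mu_1)-g(\mu_2),\mu_1-\mu_2\big)\ge0,\label{eq:M2}
\end{gather}
for distinct points $(\mu_1,p_1),(\mu_2,p_2)$ of $\cP_0(\G)\times\bS(n)$, and
\begin{equation}\label{eq:M3}
\big(D_\mu H[\eta]+D_pH[q],\eta\big)<\big(D_\mu B[\eta]+D_pB[q],q\big)
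\end{equation}
at every point of $\cP_0(\G)\times\bS(n)$, for all nonzero
$(\eta,q)\in\R^n_0\times\bS(n)$. Integration along a segment shows that
\eqref{eq:M3} implies \eqref{eq:M1}.

On $\Omega:=\R^n\times\cP_0(\G)$, consider the $C^1$ vector field $V=(f,b)$ given
by
\[
f(\phi,\rho):=H(\rho,\nabla_\G\phi)-\Delta_\G\phi,\qquad
b(\phi,\rho):=\nabla_\G\cdot B(\rho,\nabla_\G\phi)+\Delta_\G\rho\in\R^n_0.
\]
The classical solutions of \eqref{eq:mfg} are the integral curves of $V$ that
satisfy the two boundary conditions. They are automatically of class $C^2$.

\subsection{Existence of classical solutions}

Monotonicity is not used in this subsection. We start with an a priori bound,
whose uniformity in the initial time will be essential.

\begin{proposition}[A priori bound]\label{prop:apriori}
For each $\mu\in\cP_0(\G)$ there is a compact set $K\subset\Omega$ that contains
$(g(\mu),\mu)$ and the range of every solution of \eqref{eq:mfg} with initial
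density $\mu$, whatever its initial time $t\in[0,T)$.
\end{proposition}

\begin{proof}
Let $\epsilon:=\min_i\mu^i$ and $R:=2C_1(1+T)/\epsilon$. Given a solution
$(\phi,\rho)$, set $z(s):=C_1(1+T-s)\one-\phi(s)$. By \eqref{eq:bounds}, we have
componentwise
\[
\dot z+\Delta_\G z=-C_1\one-H\le0,\qquad 0\le z(T)\le2C_1\one.
\]
Hence $\sigma\mapsto e^{(\sigma-s)\Delta_\G}z(\sigma)$ is nonincreasing on
$[s,T]$, and $z(s)\ge e^{(T-s)\Delta_\G}z(T)\ge0$. Moreover, \eqref{eq:ibp} and
\eqref{eq:bounds} give
\[
\frac d{ds}(z,\one)\le0,\qquad
\frac d{ds}(z,\rho)=-C_1-(H,\rho)+(B,\nabla_\G\phi)\ge-2C_1.
\]
It follows that
\[
0\le\epsilon z^i(s)\le\epsilon\,(z(t),\one)\le(z(t),\mu)
\le(z(T),\rho(T))+2C_1T\le\epsilon R.
\]
Thus $\phi^i(s)$ is a difference of two numbers in $[0,R]$, and so
$|\phi^i(s)|\le R$.

Now let $h(x):=\sup\{a(x,\nabla_\G\psi):\psi\in[-R,R]^n\}$. The assumptions on
$a$ imply that $h$ tends to $0$ at $0$ and at $\infty$ and is bounded on compact
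subintervals of $(0,\infty)$. Hence $h$ is bounded. By \eqref{eq:flux} and
Lemma~\ref{lem:absorb}, $\dot\rho^i\ge-r\rho^i$, with $r$ independent of $t$ and
of the solution. We may therefore take
\[
K:=[-R,R]^n\times\big\{\nu\in\cP(\G):\min_i\nu^i\ge\epsilon e^{-rT}\big\}.
\qedhere
\]
\end{proof}

\begin{proposition}[Existence by shooting]\label{prop:existence}
System \eqref{eq:mfg} has a solution for every
$(t,\mu)\in[0,T)\times\cP_0(\G)$.
\end{proposition}

\begin{proof}
Take $K$ from Proposition~\ref{prop:apriori}, and choose
$\chi\in C^\infty_c(\Omega;[0,1])$ with $\chi=1$ on $K$. Extended by zero,
$\chi V$ is a compactly supported $C^1$ vector field on the affine space
$\R^n\times\{(\rho,\one)=1\}$. Its flow is global and fixes every point where
$\chi=0$. In particular, the flow fixes the complement of $\Omega$ and hence
preserves $\Omega$. For $\nu\in\cP(\G)$, solve
\[
\dot Y=\chi(Y)V(Y),\qquad Y(T)=(g(\nu),\nu),
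\]
and let $F(\nu)$ be the density component of $Y(t)$. Then $F:\cP(\G)\to\cP(\G)$
is continuous and fixes each boundary point. By \eqref{eq:brouwer}, we can choose
$\nu$ with $F(\nu)=\mu$. Let $Y$ be the corresponding curve.

If $\chi(Y)$ vanished at some time, $Y$ would be constant and equal to
$(g(\mu),\mu)$. This is impossible, because that point lies in $K$. Hence
$0<\chi(Y)\le1$, and
\[
\tau(s):=T-\int_s^T\chi(Y(\sigma))\,d\sigma
\]
is a $C^1$ diffeomorphism of $[t,T]$ onto $[t',T]$ for some $t'\in[t,T)$. The
curve $Y\circ\tau^{-1}$ is an integral curve of $V$ with the same endpoints as
$Y$. It therefore solves \eqref{eq:mfg} with initial time $t'$ and initial
density $\mu$. By Proposition~\ref{prop:apriori}, its range, which is also the
range of $Y$, lies in $K$. Thus $\chi(Y)\equiv1$, and $Y$ itself solves
\eqref{eq:mfg} on $[t,T]$.
\end{proof}

\subsection{Uniqueness and dependence on the initial time and measure}

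For $\nu\in\cP_0(\G)$, let $X(s,\nu)=(\phi(s,\nu),\rho(s,\nu))$ be the maximal
integral curve of $V$ in $\Omega$ with $X(T,\nu)=(g(\nu),\nu)$. The map $X$ is
$C^1$ on its domain $\cO$, which is open in $\R\times\cP_0(\G)$. Let
$\cO_T:=\{(t,\nu)\in\cO:0\le t\le T\}$, and define the shooting map
\[
\Xi:\cO_T\to[0,T]\times\cP_0(\G),\qquad\Xi(t,\nu):=(t,\rho(t,\nu)).
\]
The solutions of \eqref{eq:mfg} are exactly the curves $X(\cdot,\nu)|_{[t,T]}$
with $\Xi(t,\nu)=(t,\mu)$. Since $\Xi(T,\nu)=(T,\nu)$,
Proposition~\ref{prop:existence} shows that $\Xi$ is onto.

\begin{proposition}[Inversion of the shooting map]\label{prop:inverse}
Under \eqref{eq:M1} and \eqref{eq:M2}, the map $\Xi$ is bijective. If
\eqref{eq:M3} also holds, then $\Xi^{-1}$ is $C^1$ on $[0,T]\times\cP_0(\G)$. If,
in addition, $V$ and $g|_{\cP_0(\G)}$ are $C^k$ for some $k\le\infty$, then so
are $X$ and $\Xi^{-1}$.
\end{proposition}

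\begin{proof}
Fix $t\in[0,T)$. We treat two cases at once. On $[t,T]$, let $(\psi,\eta)$ be
either
\[
X(\cdot,\nu_1)-X(\cdot,\nu_2)\ \text{ with }\nu_1\ne\nu_2,\qquad\text{or}\qquad
D_\nu X(\cdot,\nu)[\xi]\ \text{ with }\xi\in\R^n_0\setminus\{0\},
\]
where $(t,\nu_1),(t,\nu_2),(t,\nu)\in\cO_T$. Write $\delta H$ and $\delta B$ for
the corresponding differences, or derivatives, of $H(\rho,\nabla_\G\phi)$ and
$B(\rho,\nabla_\G\phi)$. In both cases $\eta(T)\ne0$, and
$(\psi(T),\eta(T))\ge0$ by \eqref{eq:M2} or its derivative. Also
$\dot\psi=\delta H-\Delta_\G\psi$ and
$\dot\eta=\nabla_\G\cdot\delta B+\Delta_\G\eta$, so
\[
\frac d{ds}(\psi,\eta)=(\delta H,\eta)-(\delta B,\nabla_\G\psi).
\]
By \eqref{eq:M1} in the first case and \eqref{eq:M3} in the second, this is
nonpositive, and it is negative wherever $\eta\ne0$, in particular near $T$.
Hence $(\psi(t),\eta(t))>0$, and so $\eta(t)\ne0$.

The first case shows that $\Xi$ is injective. The second shows that
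$D_\nu\rho(t,\nu):\R^n_0\to\R^n_0$ is invertible, which is also true for $t=T$,
where it is the identity. The differential of $(t,\nu)\mapsto(t,\rho(t,\nu))$ is
block triangular, so it is invertible at each point of $\cO_T$. The inverse
function theorem, applied in the open set $\cO$, gives local inverses as regular
as $X$. They preserve the time coordinate, so on $[0,T]\times\cP_0(\G)$ they take
values in $\cO_T$ and agree with $\Xi^{-1}$. This proves the regularity of
$\Xi^{-1}$, including at $t=0$ and $t=T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mfg}]
Part (i) is Proposition~\ref{prop:existence}, and part (ii) is the injectivity of
$\Xi$. For (iii), the definition of $u$ reads
\begin{equation}\label{eq:u}
u(t,\rho(t,\nu))=\phi(t,\nu),\qquad(t,\nu)\in\cO_T.
\end{equation}
Thus $u=\phi\circ\Xi^{-1}$ is $C^1$. We differentiate \eqref{eq:u} in $t$. Since
$\Xi$ is onto, we obtain
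\begin{equation}\label{eq:transport}
\partial_tu^i+\big(\delta_\mu u^i,b(u,\mu)\big)=f^i(u,\mu)\qquad
\text{on }[0,T]\times\cP_0(\G).
\end{equation}
By \eqref{eq:chain}, this is the equation in \eqref{eq:master}.

Let $v$ be any $C^1$ solution of \eqref{eq:master}, and let $(\phi,\rho)$ solve
\eqref{eq:mfg} for given $(t,\mu)$. Since $v$ satisfies \eqref{eq:transport}, the
curve $y(s):=v(s,\rho(s))$ solves
\[
\dot y^i=f^i(y,\rho)+\big(\delta_\mu v^i(s,\rho),\,b(\phi,\rho)-b(y,\rho)\big),
\qquad y(T)=g(\rho(T)).
\]
The right-hand side and its derivative in $y$ are continuous in $(s,y)$, and
$\phi$ solves the same terminal value problem. Hence $y=\phi$, and
$v(t,\mu)=\phi(t)=u(t,\mu)$.
\end{proof}

\section{The HJB equation on \texorpdfstring{$\cP_0(\G)$}{the open simplex}}
\label{sec:hjb}

\subsection{Assumptions}\label{sec:assumptions}

We make the following assumptions.
\begin{enumerate}
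\item[(A1)] $\cL$ is jointly convex and lower semicontinuous, is $C^\infty$ on
$(0,\infty)^n\times\bS(n)$, and satisfies $D^2_{mm}\cL>0$ on
$(0,1)^n\times\bS(n)$.
\item[(A2)] The functions $(m,D_m\cL)+(\mu,D_\mu\cL)$ and $-D_{\mu^i}\cL$,
$i\in\bV$, are bounded below on $(0,1)^n\times\bS(n)$.
\item[(A3)] $\cH\in C^\infty((0,1)^n\times\bS(n))$, and
$|(D_p\cH(\mu,p))^{ij}|\le(\mu^i+\mu^j)\,a(\mu^j/\mu^i,p)$ on $\bE$, with $a$ as
in Theorem~\ref{thm:mfg}.
\item[(A4)] $\cF,\cU_T\in C^2([0,1]^n)\cap C^\infty((0,1)^n)$, $D^2\cF<0$ on
$(0,1)^n$, and $\cU_T$ is convex on $\cP(\G)$.
\end{enumerate}
These are the assumptions of \cite[Section 4.1]{GMWZ}, except that we need
neither $\cL(\cdot,0)=0$ nor a lower bound on $\cL$ of order $\|m\|^{p_0}$. The
action is well defined in $\R\cup\{+\infty\}$ because $\cL$ has an affine
minorant.

As in \cite{GMWZ}, we check that Section~\ref{sec:mfg} applies to the
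coefficients \eqref{eq:potential}. Let $\mu\in(0,1)^n$, $p\in\bS(n)$ and
$w:=D_p\cH(\mu,-p)=-B(\mu,p)$. The Fenchel inequality
$\cL(\mu',w')+\cH(\mu',-p)\ge-(w',p)$ is an equality at $(\mu',w')=(\mu,w)$.
Differentiating in $(\mu',w')$ at this point, we find
\begin{equation}\label{eq:legendre}
\begin{gathered}
\cL(\mu,w)+\cH(\mu,-p)=-(w,p),\\
D_m\cL(\mu,w)=-p,\qquad D_\mu\cL(\mu,w)-D_\mu\cF(\mu)=-H(\mu,p).
\end{gathered}
\end{equation}
In particular,
$(B,p)-(H,\mu)=(w,D_m\cL)+(\mu,D_\mu\cL)-(\mu,D_\mu\cF)$ and
$H=-D_\mu\cL+D_\mu\cF$. Since $D_\mu\cF$ and $g$ are bounded, (A2) gives
\eqref{eq:bounds}. Assumption (A3) gives \eqref{eq:flux} with $a(x,-p)$ in place
of $a(x,p)$, and the convexity of $\cU_T$ gives \eqref{eq:M2}.

Next, \eqref{eq:legendre} implies $D^2_{pp}\cH=(D^2_{mm}\cL)^{-1}>0$. The
function $-\cH(\cdot,p)=\inf_m\{\cL(\cdot,m)-(m,p)\}$ is convex, being a partial
infimum of a jointly convex function. The mixed derivatives of $\cH$ cancel in
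\eqref{eq:M3}, whose right side minus left side is therefore
\[
(D^2_{pp}\cH[q],q)-(D^2_{\mu\mu}\cH[\eta]+D^2\cF[\eta],\eta)>0.
\]
Thus \eqref{eq:M3} holds, and so does \eqref{eq:M1}. All parts of
Theorem~\ref{thm:mfg} now apply, and Proposition~\ref{prop:inverse} shows that
$X$ and $\Xi^{-1}$ are $C^\infty$.

\subsection{The minimizer and the regularity of the value function}

We compare a characteristic with competitors that may start from any density.

\begin{proposition}[Verification inequality]\label{prop:verification}
Let $(\phi,\rho)$ solve \eqref{eq:mfg} for $(t,\mu)\in[0,T)\times\cP_0(\G)$. Set
$w:=D_p\cH(\rho,-\nabla_\G\phi)$ and $m:=w-\nabla_\G\rho$. Then
$(\rho,m)\in\cC_t^T(\mu,\cdot)$. For all $\bar\mu\in\cP(\G)$ and
$(\bar\rho,\bar m)\in\cC_t^T(\bar\mu,\cdot)$,
\begin{equation}\label{eq:verification}
\cA_t^T(\bar\rho,\bar m)+\cU_T(\bar\rho(T))
\ge\cA_t^T(\rho,m)+\cU_T(\rho(T))+(\phi(t),\bar\mu-\mu),
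\end{equation}
and equality forces $(\bar\rho,\bar m)=(\rho,m)$ almost everywhere.
\end{proposition}

\begin{proof}
The equation for $\rho$ reads $\dot\rho+\nabla_\G\cdot m=0$, which proves the
first claim. Let $\bar w:=\bar m+\nabla_\G\bar\rho$ and $\eta:=\bar\rho-\rho$, so
that $\dot\eta=-\nabla_\G\cdot(\bar w-w)+\Delta_\G\eta$. The function
$\Lambda:=\cL-\cF$ is convex. By \eqref{eq:legendre} and the equation for $\phi$,
its gradient at $(\rho,w)$ is $-(\dot\phi+\Delta_\G\phi,\nabla_\G\phi)$. Hence,
for almost every $s$,
\begin{equation}\label{eq:tangent}
\Lambda(\bar\rho,\bar w)-\Lambda(\rho,w)
\ge-(\dot\phi+\Delta_\G\phi,\eta)-(\nabla_\G\phi,\bar w-w)
=-\frac d{ds}(\phi,\eta).
\end{equation}
Integrating over $[t,T]$ and adding the convexity inequality
$\cU_T(\bar\rho(T))-\cU_T(\rho(T))\ge(\phi(T),\eta(T))$, we obtain
\eqref{eq:verification}.

Equality in \eqref{eq:verification} forces equality in \eqref{eq:tangent} almost
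everywhere. The segment from $\rho(s)$ to $\bar\rho(s)$ lies in $(0,1)^n$, except
possibly for its last point, so $D^2\cF<0$ gives $\bar\rho=\rho$. Then
$D^2_{mm}\cL>0$ gives $\bar w=w$, and so $\bar m=m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hjb}]
Section~\ref{sec:assumptions} shows that \eqref{eq:mfg} has a unique solution and
that it is smooth. Proposition~\ref{prop:verification} with $\bar\mu=\mu$ shows
that $(\rho,m)$ is the unique minimizer. Writing
$w(s,\nu):=D_p\cH(\rho(s,\nu),-\nabla_\G\phi(s,\nu))$, we therefore have
\begin{equation}\label{eq:representation}
\cU(t,\rho(t,\nu))=\int_t^T\Lambda(\rho(s,\nu),w(s,\nu))\,ds+\cU_T(\nu),\qquad
(t,\nu)\in\cO_T.
\end{equation}
The right-hand side is a $C^\infty$ function of $(t,\nu)$, and $\Xi^{-1}$ is
$C^\infty$. Hence $\cU\in C^\infty([0,T]\times\cP_0(\G))$.

For $t<T$, taking the infimum over $(\bar\rho,\bar m)$ in \eqref{eq:verification}
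yields
\[
\cU(t,\bar\mu)\ge\cU(t,\mu)+(u(t,\mu),\bar\mu-\mu).
\]
It follows that $\delta_\mu\cU-u$ is orthogonal to $\R^n_0$, and so
$\nabla_\cW\cU=\nabla_\G u$. For $t=T$, the same identity holds by the definition
of $g$. Together with \eqref{eq:u}, this completes the proof of (i).

Finally, differentiate \eqref{eq:representation} in $t$ and write
$\mu=\rho(t,\nu)$. Since $\dot\rho=-\nabla_\G\cdot w+\Delta_\G\mu$, identity
\eqref{eq:chain} gives
\[
\partial_t\cU+(\nabla_\cW\cU,w)+\Dind\cU=-\cL(\mu,w)+\cF(\mu).
\]
By \eqref{eq:legendre} with $p=\nabla_\cW\cU$, we have
$\cL(\mu,w)+(\nabla_\cW\cU,w)=-\cH(\mu,-\nabla_\cW\cU)$. This proves
\eqref{eq:hjb} at $\Xi(t,\nu)$, which is an arbitrary point of
$[0,T]\times\cP_0(\G)$.
\end{proof}

\end{document}
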